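\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}

\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\bfm{\mathbf{m}}
\def\cS{\mathcal{S}}
\def\Frow{F^{\mathrm{row}}}
\def\Fent{F^{\mathrm{ent}}}
\newcommand{\summary}[1]{\begin{center}\begin{minipage}{12cm}{\sl #1}\end{minipage}\end{center}\vspace{0.1cm}}

\begin{document}

\title{Growth of the number of rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreducible rigid local systems of rank $n$ on the punctured projective line come in finitely many families, indexed by their spectral types. Let $N(n)$ be the number of these types, and $N_k(n)$ the number of those with at most $k$ singular points. We prove asymptotic formulas for $\ln N(n)$ and $\ln N_k(n)$. The first one involves the Bell numbers and gives
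$$
\ln\ln N(n)\sim \sqrt{\tfrac12 \ln(n)\ln\ln(n)}.
$$
The second one says that, for every $k\geq 3$, $\ln N_k(n)$ is equivalent to $2^{\sqrt{\log_2 n}}$ times an explicit periodic function of $\sqrt{\log_2 n}$. Both formulas hold for Fuchsian systems with any fixed index of rigidity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rigid local systems}
Consider an irreducible Fuchsian system of rank $n$,
$$
\frac{du}{dz}=\sum_{j=1}^k\frac{M_j}{z-z_j}\,u,\qquad M_1+\cdots+M_k=0,
$$
whose residues $M_j$ are diagonalizable, non-scalar, and have generic eigenvalues. The multiplicities $m_{j,1},m_{j,2},\ldots$ of the eigenvalues of $M_j$ form a partition of $n$. The unordered family of these $k$ partitions is the {\bf spectral type} of the system. Its {\bf index of rigidity} is
\begin{equation}\label{eq:index}
\sum_{j,i}m_{j,i}^2-(k-2)n^2=2-2g,
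\end{equation}
where $2g\geq 0$ is the number of accessory parameters. The system is {\bf rigid} if $g=0$. The same list of types is then obtained from the irreducible local systems that are determined by their local monodromies, see~\cite{Katz,CB2} and \cite[\S 2]{RV}.

The enumeration of rigid types goes back to Goursat~\cite{Goursat}, who showed that $k\leq n+1$ and treated the ranks $3$ and $4$. Simpson~\cite{Simpson} classified the types in which one partition is $1^n$; there are two of them in each rank $n\geq 7$. Katz~\cite{Katz} gave an algorithm, based on middle convolution, that recognizes all rigid types, and Crawley-Boevey~\cite{CB1} identified them with real roots of star-shaped Kac--Moody diagrams. Oshima~\cite[\S 6]{Oshima1} computed their number up to rank $40$; see~\cite{BLS} for related tables of real roots. These results do not say how many types there are in large rank and, to our knowledge, this problem has remained open, even for three singular points.

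\subsection{Main results}
Fix $g\geq 0$. Let $N(n)$ be the number of spectral types of irreducible Fuchsian systems of rank $n$ and index $2-2g$, and let $N_k(n)$ be the number of those with at most $k$ singular points. Denote by $B_m$ the Bell number, that is, the number of partitions of a set with $m$ elements, and put
$$
H(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y .
$$

\begin{mthm}\label{ThA}
As $n$ goes to $+\infty$,
$$
\ln N(n)\sim \max_{T} H\bigl(B_{T+1},\,n^{1/T}\bigr),
$$
where $T$ runs over the integers between $1$ and $\ln n$. In particular,
$$
\ln\ln N(n)\sim \sqrt{\tfrac12\ln(n)\ln\ln(n)}.
$$
\end{mthm}

\begin{mthm}\label{ThB}
Set $L=\sqrt{\log_2 n}$ and let $f$ be the fractional part of $L$. For every $k\geq 3$, and even uniformly for $3\leq k\leq 2^L/(\ln n)^3$,
$$
\ln N_k(n)\sim H\bigl(2^{1+f},2^{2-f}\bigr)\, 2^{L}.
$$
\end{mthm}

Both sequences therefore grow faster than every power of $n$ and more slowly than $\exp(n^\epsilon)$ for every $\epsilon>0$. The ratio $2^{-L}\ln N_k(n)$ has no limit: it oscillates between $2\ln(27/4)\simeq 3.819$ and $4\sqrt2\ln 2\simeq 3.921$.

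\subsection{The number of singular points}
For $g=0$, Oshima's table contains the following values.
$$
\begin{array}{c|c|c|c|c}
n & 10 & 20 & 30 & 40\\ \hline
N_3(n) & 142 & 10517 & 190766 & 1704287\\ \hline
N(n) & 306 & 19269 & 310804 & 2554015\\ \hline
N_3(n)/N(n) & 0.46 & 0.55 & 0.61 & 0.67
\end{array}
$$
One might guess from them that most rigid types have three singular points. The opposite is true.

\begin{mcor}\label{CorC}
For every $\epsilon>0$, the proportion of types of rank $n$ with at most $\exp\bigl((1-\epsilon)\sqrt{\frac12\ln(n)\ln\ln(n)}\bigr)$ singular points goes to $0$.
\end{mcor}

\subsection{Related work and method}
The closest counting result concerns a different object. Calabri, Cantat, Massarenti, Maucourant and Mella~\cite{CCMMM} proved that the double logarithm of the number of homaloidal types of plane Cremona maps of degree $\leq d$ lies asymptotically between $\sqrt{\ln 2\ln d}$ and $2\sqrt{\ln 2\ln d}$. We use three of their techniques: splitting blocks of equal multiplicities repeatedly, following a quantity that is monotone under the reduction algorithm, and cutting a reduction into regimes according to the size of the largest multiplicities. The statements we need are proved below.

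To obtain matching bounds, we record the whole \emph{history} of each multiplicity, or of each singular point, along Katz's algorithm. Up to a negligible amount of information, a type turns out to be a multiset of histories, subject to a single multiplicative constraint.

\section{Preliminaries}

\summary{We recall Katz's algorithm, define two kinds of histories, and reduce the main results to one statement.}

The integer $g$ is fixed throughout, and implied constants may depend on it.

\subsection{Arrays and moves}
An {\bf array} $\bfm$ of rank $n$ consists of $k\geq 3$ {\bf rows}. Each row has infinitely many {\bf slots}, carrying integer {\bf entries} that are almost all zero and whose sum is $n$. A row with only one non-zero entry is {\bf trivial}. Adding trivial rows does not change the index~\eqref{eq:index}. An array with non-negative entries determines a family of partitions: forget the zeros, the trivial rows, and the orderings. Let $\cS$ be the set of arrays of positive rank that determine in this way the type of an irreducible system of index $2-2g$.

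To perform a {\bf move}, select one slot in each row, say with entries $x_1,\ldots,x_k$. Define $n'$ by
\begin{equation}\label{eq:move}
n+n'=\sum_j (n-x_j),
\end{equation}
and add $n'-n$ to each selected entry. The result is an array of rank $n'$ with the same index. Selecting the same slots again undoes the move.

For an array with non-negative entries, let $a_j$ be $n$ minus the largest entry of row $j$, and let $b_j$ be $n$ minus the sum of its two largest entries. A move that selects a largest entry in every row lowers the rank by
$$
\Delta=2n-\sum_j a_j .
$$
The following theorem is all we need about differential equations.

\begin{thm}[Katz, Kostov, Crawley-Boevey, Oshima]\label{thm:known}\leavevmode
\begin{enumerate}
\item An array of positive rank that is obtained from an element of $\cS$ by a sequence of moves is in $\cS$.
\item An array of index $2-2g$, with non-negative entries of greatest common divisor $1$, is in $\cS$ if $n=1$ or $\Delta\leq 0$.
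\item There is a constant $C=C(g)$ such that every element of $\cS$ of rank $n\geq C$ satisfies $0<\Delta<n$.
\end{enumerate}
\end{thm}

See~\cite{Katz,Kostov,CB1} and the account in~\cite[\S\S 5, 7, 8]{Oshima1}; moves are reflections in the Weyl group of a star-shaped diagram. For $g\geq1$, the third assertion rests on Oshima's finiteness theorem \cite[Proposition~8.1, Theorem~10.2]{Oshima1}. We fix such a constant $C$, with $C\geq\max(100,2g)$.

\subsection{Lineages}
If $\bfm\in\cS$ has rank $\geq C$, select a largest entry in each row, breaking ties arbitrarily. The resulting array is in $\cS$; we call it the {\bf parent} of $\bfm$. Iterating until the rank is less than $C$, we obtain the {\bf lineage}
$$
\bfm^0,\ \bfm^1,\ \ldots,\ \bfm^M=\bfm,\qquad\text{of ranks}\quad n_0<C\leq n_1<\cdots<n_M=n .
$$
All these arrays have the same rows and slots. The move from $\bfm^{t-1}$ to $\bfm^t$ is {\bf step} $t$. In each row it raises one entry, which becomes a largest one. The slot of this entry is the {\bf current slot} of the row in $\bfm^t$. In $\bfm^0$, we choose any slot with a largest entry as the current one. A row {\bf switches} at step $t$ if its current slot changes.

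\subsection{Histories}
Let $T\geq 1$. A {\bf row history} of length $T$ is a partition of the set $\{0,1,\ldots,T\}$. Its {\bf support} is the set of $s\geq 1$ such that $s-1$ and $s$ lie in different blocks. An {\bf entry history} of length $T$ is a pair $(j,E)$ with $j\in\{1,2\}$ and $E\subset\{1,\ldots,T\}$. Its {\bf support} is $E$.

We treat the two kinds in parallel. The set of histories of length $T$ is denoted by $\Omega_T$ and its cardinality by $W_T$. We introduce a constant $\rho$, the typical density of a support:
$$
W_T=B_{T+1},\ \ \rho=1\quad\text{for rows};\qquad W_T=2^{T+1},\ \ \rho=\tfrac12\quad\text{for entries}.
$$
Since $B_{m+1}/B_m$ is one plus the average number of blocks in a partition of $m$ elements, this ratio goes to infinity, and in both cases
\begin{equation}\label{eq:ratio}
2\leq W_{T+1}/W_T\leq T+2 .
\end{equation}

\begin{lem}\label{lem:sparse}
Let $0<\eta<1/2$. If $T$ is large and $I\subset\{1,\ldots,T\}$ has $h=\lfloor\sqrt T\rfloor$ elements, then at most $e^{-2\eta^2h}W_T$ histories have a support that meets $I$ in fewer than $(\rho-\eta)h$ elements.
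\end{lem}

\begin{proof}
For entries, this is Hoeffding's inequality. For rows, such a support avoids some subset of $I$ with $i=\lceil\eta h\rceil$ elements. There are at most $2^h$ subsets, and each is avoided by exactly $W_{T-i}$ histories. We conclude because $(W_{T-i}/W_T)^{1/i}$ goes to $0$.
\end{proof}

\subsection{The main intermediate statement}
From now on $\lambda=\ln n$, and
$$
F=\max_{1\leq T\leq\lambda}H\bigl(W_T,\ \rho^{-2}n^{1/T}\bigr).
$$
We write $\Frow$ or $\Fent$ when the kind matters. The function $H$ is symmetric, increasing in each variable, and homogeneous of degree $1$. We shall use the standard estimates
\begin{gather}
\min(x,y)\leq H(x,y)\leq\min(x,y)\bigl(1+\ln(x+y)\bigr),\label{eq:Hmin}\\
\frac{e^{H(x,y)}}{x+y+1}\leq\binom{x+y}{y}\leq e^{H(x,y)},\label{eq:binom}
\end{gather}
the first for real numbers $x,y\geq1$ and the second for positive integers. Call an integer $T\geq1$ {\bf critical} if $\min(W_T,n^{1/T})\geq F/\lambda^5$.

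\begin{lem}\label{lem:F}
For large $n$, the maximum defining $F$ is reached at a critical integer. Every critical $T$ satisfies $\lambda^{1/3}\leq T\leq 2\sqrt\lambda$ and
\begin{equation}\label{eq:critical}
\ln W_T=\ln F+O(\ln^2\lambda),\qquad \lambda/T=\ln F+O(\ln^2\lambda).
\end{equation}
Moreover,
$$
\ln\Frow\sim\sqrt{\tfrac12\lambda\ln\lambda},\qquad \Fent\sim H(2^{1+f},2^{2-f})\,2^L .
$$
In particular, $F$ exceeds every power of $\lambda$, and $\Fent=o(\Frow)$.
\end{lem}

\begin{proof}
By~\eqref{eq:Hmin}, the $T$-th term in the definition of $F$ lies between $\min(W_T,n^{1/T})$ and $O(\lambda^2)$ times this number. This proves the first assertion.

Let $\tau$ be the largest integer with $\ln W_\tau\leq\lambda/\tau$. By~\eqref{eq:ratio}, $\tau^2\ln2\leq\lambda=O(\tau^2\ln\tau)$, so that $\lambda/\tau-\lambda/(\tau+1)=O(\ln\lambda)$. Also, $\min(W_T,n^{1/T})$ is at most $W_{\tau+1}$ for all $T$, and equals $W_\tau$ for $T=\tau$. Hence the three numbers $\ln F$, $\ln W_\tau$, $\lambda/\tau$ differ by $O(\ln\lambda)$. If $T$ is critical, the lower bound on $W_T$ gives $T\geq\tau-O(\ln\lambda)$, and the lower bound on $n^{1/T}$ gives $T\leq\tau+O(\ln\lambda)$. The assertions on critical integers follow.

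For rows, the classical estimate $\ln B_m\sim m\ln m$ gives $\ln F\sim\tau\ln\tau$ and $\lambda\sim\tau^2\ln\tau$. Thus $(\ln F)^2\sim\lambda\ln\tau\sim\frac12\lambda\ln\lambda$.

For entries, write $T=L+v$. If $T$ is critical then $v=O(\ln^2\lambda)$, by~\eqref{eq:critical}. In this range $n^{1/T}=2^{L-v+v^2/T}\sim2^{L-v}$, so the $T$-th term is equivalent to $2^L\Phi(v)$, where $\Phi(v)=H(2^{1+v},2^{2-v})=\Phi(1-v)$. With $t=2^{2v-1}$, the derivative $\Phi'(v)$ has the sign of $t\ln(1+1/t)-\ln(1+t)$. This expression vanishes at $t=1$ and decreases for $t\geq1$, since $\ln(1+1/t)<2/(1+t)$ there. So $\Phi$ decreases on $[1/2,+\infty)$, and its maximum on $\Z-L$ is $\Phi(1-f)=\Phi(f)$.
\end{proof}

By Lemma~\ref{lem:F}, Theorems~\ref{ThA} and~\ref{ThB} are consequences of the next statement.

\begin{thm}\label{thm:main}
As $n$ goes to $+\infty$, and uniformly in $k\geq3$,
\begin{align}
\ln N(n)&\geq(1-o(1))\Frow, & \ln N_3(n)&\geq(1-o(1))\Fent,\label{eq:lower}\\
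\ln N(n)&\leq(1+o(1))\Frow, & \ln N_k(n)&\leq(1+o(1))\Fent+O(k\lambda^2).\label{eq:upper}
\end{align}
\end{thm}

Corollary~\ref{CorC} follows too, because $\ln N_k(n)=o(\Frow)$ when $k\leq\Frow/\lambda^3$.

\section{Basic inequalities}

\summary{We bound the number of rows that switch at a given step, and we define the level of an array, which never decreases along a lineage.}

\subsection{The cost of switching}
Let $\bfm\in\cS$ have rank $n$. List the entries of row $j$ as $m_{j,1}\geq m_{j,2}\geq\cdots$, and set
$$
e_j=\sum_i m_{j,i}(m_{j,1}-m_{j,i})=n\,m_{j,1}-\sum_i m_{j,i}^2\ \geq 0 .
$$
Equation~\eqref{eq:index} can be written
\begin{equation}\label{eq:defect}
n\Delta=2-2g+\sum_je_j .
\end{equation}
In particular $\Delta\geq-2g$, and
\begin{equation}\label{eq:suma}
\sum_ja_j\leq(2g+2)n .
\end{equation}
This also bounds the number of non-trivial rows by $(2g+2)n$.

\begin{lem}\label{lem:switch}
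If $\ell$ rows switch at step $t$, then $n_t\geq(\ell-2g-3)\,n_{t-1}$.
\end{lem}

\begin{proof}
The current slot of a row of $\bfm^{t-1}$ carries a largest entry. So, if row $j$ switches, its selected entry is at most $a_j(\bfm^{t-1})$. Now apply~\eqref{eq:move} and~\eqref{eq:suma}.
\end{proof}

\subsection{Gauges and level}
A {\bf gauge} is a function on arrays which, after a renumbering of the rows, has one of the two forms
$$
\sum_{j\geq3}a_j\qquad\text{or}\qquad b_2+b_3+2\sum_{j\geq4}a_j .
$$
In the first form, rows $1$ and $2$ are called {\bf long}. In the second, row $1$ is {\bf long} and rows $2$ and $3$ are {\bf paired}. The remaining rows are {\bf short}. The {\bf level} $\kappa(\bfm)$ is the minimum of all gauges on $\bfm$.

\begin{lem}\label{lem:monotone}
Every gauge is non-decreasing along a lineage. Hence so is the level.
\end{lem}

\begin{proof}
The number $a_j$ (resp.\ $b_j$) is the smallest sum that can be obtained by omitting one slot (resp.\ two slots) from row $j$. In $\bfm^t$, this minimum is reached by omitting a set that contains the current slot. Omitting the same set in $\bfm^{t-1}$ gives the same sum.
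\end{proof}

\begin{lem}\label{lem:small}
Let $\bfm\in\cS$ have rank $n\geq C$. If all the entries of some row are $\leq n/30$, then $\kappa(\bfm)+1\leq41\Delta$.
\end{lem}

\begin{proof}
Number the rows so that $a_1\geq a_2\geq\cdots$. Then $a_1\geq29n/30$, and $\Delta>0$ gives $\sum_{j\geq2}a_j\leq31n/30$. Since $m_{j,2}\leq a_j$ and $m_{j,3}\leq a_j/2$, we have
$$
e_j\geq a_j(n-2a_j)\qquad\text{and}\qquad e_j\geq b_j(n-\tfrac32a_j).
$$
If $a_3\leq2n/5$, then $e_j\geq na_j/5$ for all $j\geq3$. If $a_3>2n/5$, then $a_3\leq a_2\leq19n/30$ and $a_4\leq7n/30$; so $e_j\geq nb_j/20$ for $j=2,3$, and $e_j\geq na_j/5$ for $j\geq4$. In both cases, some gauge is at most $\frac{20}n\sum_je_j$. By~\eqref{eq:defect} and $n\geq2g$, this is at most $20(\Delta+1)$. We conclude because $\Delta\geq1$.
\end{proof}

\section{Constructing many types of a given rank}

\summary{We turn multisets of histories into types of rank exactly $n$. This proves the lower bounds in Theorem~\ref{thm:main}.}

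Both constructions consist of $T$ {\bf stages}. Stage $s$ has a {\bf size} $r_s$, and it takes an array of rank $A_s$ to an array of rank $A_{s+1}$. The moves need not be steps of a lineage, since we rely only on Theorem~\ref{thm:known}\,(1). The two initial arrays below have index $2-2g$. They are in $\cS$: for $g=0$ they are hypergeometric types, and for $g\geq1$ Theorem~\ref{thm:known}\,(2) applies.

\subsection{Stages for entries}
Start from the three rows $1^{A_1}$, $1^{A_1}$, $(A_1-2,2)$, with $A_1=g+3$. At stage $s$, fix an empty slot of the third row, choose $r_s$ slots in each of the first two rows, and match them in pairs. For each pair, perform the move that selects this pair and the fixed slot. The unselected entries of the third row add up to $A_s$ during the whole stage. So, by~\eqref{eq:move}, a pair of entries $(x,y)$ becomes $(A_s-y,A_s-x)$.

We regard each chosen entry $x$ as travelling to the other row, where it takes the value $A_s-x$, and we say that it is {\bf flipped}. Then
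\begin{equation}\label{eq:stage-entry}
A_{s+1}=(r_s+1)A_s-\sum_{x\text{ flipped}}x .
\end{equation}
An entry {\bf follows} the history $(j,E)$ if it starts as a zero of row $j$ and is flipped exactly at the stages in $E$. Its final value is $A_{s_1}-A_{s_2}+A_{s_3}-\cdots$, where $s_1>s_2>\cdots$ are the elements of $E$.

\subsection{Stages for rows}
Start from $g+3$ rows $(1,1)$, so that $A_1=2$, together with as many trivial rows as needed. In each row, mark a slot with a largest entry. At stage $s$, we move the mark to another slot in exactly $r_s$ rows, which are said to switch. Then we perform the move that selects the marked slots.

Let $c_j$ be the sum of the unmarked entries of row $j$ before the stage. If this row switches, let $x_j\leq c_j$ be its newly marked entry. By~\eqref{eq:move},
\begin{equation}\label{eq:stage-row}
A_{s+1}=(r_s-1)A_s+\sum_{j\text{ does not switch}}c_j-\sum_{j\text{ switches}}x_j .
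\end{equation}
The sum of all the $c_j$ is $g+3$ if $s=1$, and $A_{s-1}+A_s$ otherwise.

An initially trivial row {\bf follows} a row history if its marks after stages $s$ and $s'$ coincide exactly when $s$ and $s'$ are in the same block; here $s=0$ refers to the initial mark. Its final non-zero entries are the sums $\sum_{s\in\beta}(A_{s+1}-A_s)$, where $\beta$ runs over the blocks and $A_0=0$.

In both constructions, if all sizes are large, then
\begin{equation}\label{eq:growth}
A_{s+1}=(r_s+O(1))A_s\geq3A_s .
\end{equation}
Thus each $A_s$, and each difference $A_{s+1}-A_s$, is at least twice the sum of the previous ones. It follows that, \emph{once the $A_s$ are known, a history with non-empty support can be read off from the final value and row of an entry that follows it, or from the final partition of a row that follows it.}

\subsection{Proof of the lower bounds}
We prove both inequalities~\eqref{eq:lower} at once. Fix $0<\eta<1/4$. Let $T$ realize the maximum defining $F$, and set
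$$
\ell=\bigl\lfloor(n/T^3)^{1/T}\bigr\rfloor,\qquad K=\bigl\lfloor(1-2\eta)\rho^{-2}\ell\bigr\rfloor .
$$
By Lemma~\ref{lem:F}, $T$ goes to infinity, and $\ell$ and $W_T$ exceed every power of $T$. Hence $\ell\sim n^{1/T}$ and $\ell^T\sim n/T^3$.

\medskip
\noindent{\bf Step 1. Balanced multisets.--}
Call a multiset of $K$ histories {\bf balanced} if, at every stage, it makes at most $(1-\eta)\ell$ rows switch, resp.\ it flips at most $(1-\eta)\ell$ entries out of each row. All multisets of row histories are balanced.

For entries, exactly one quarter of the histories leave a given row at a given stage. In a uniformly random multiset, the number of members in this quarter has a beta-binomial distribution, with mean $K/4$ and variance
$$
\frac{3K}{16}\cdot\frac{W_T+K}{W_T+1}.
$$
By Chebyshev's inequality, the proportion of unbalanced multisets is $O\bigl(T\eta^{-2}(1/\ell+1/W_T)\bigr)=o(1)$. So in both cases, by~\eqref{eq:binom}, the number of balanced multisets is, for large $n$, at least
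\begin{equation}\label{eq:balanced}
\frac12\binom{W_T+K-1}{K}\geq e^{(1-3\eta)F}.
\end{equation}

\medskip
\noindent{\bf Step 2. A first array.--}
Fix a balanced multiset. Take the sizes
$$
r_1=3\ell,\qquad r_2=\cdots=r_{T-1}=\ell,\qquad r_T=r,
$$
with $r\geq\ell$ to be chosen. For each member of the multiset, let one entry (resp.\ one row) follow it; these are the {\bf main} entries or rows. Complete each stage to its prescribed size with {\bf fillers}. A filler of stage $i$ is a zero that is flipped only at stage $i$, resp.\ a trivial row that switches only at stage $i$. There are at least $\eta\ell$ fillers at every stage, at least $2\ell$ at the first, and at least $r-\ell$ at the last. For entries, these counts hold in each of the two rows.

By~\eqref{eq:growth}, $A_T\sim3A_1\ell^{T-1}$. By~\eqref{eq:stage-entry} or~\eqref{eq:stage-row}, the final rank is $rA_T+D$, where $D=O(A_T)$ does not depend on $r$. Choose $r$ so that the excess
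$$
Y=rA_T+D-n
$$
lies in $[0,A_T)$. Then $r\sim T^3\ell/(3A_1)$.

\medskip
\noindent{\bf Step 3. Adjusting the rank.--}
Put $q=r+1$ for entries and $q=r$ for rows. We modify the last two stages, without changing their sizes, by substitutions of three sorts. For entries, a filler is always replaced by an entry that lies in the same row. For rows, a replaced filler stays trivial, and its substitute switches to an empty slot unless stated otherwise.

\begin{itemize}
\item[(a)] \emph{Replace a filler of stage $T$ by an initial entry $1$, resp.\ by an initial row $(1,1)$.} This lowers the final rank by $1$, and it can be done $A_1-1$ times.

\item[(b)] \emph{Replace a filler of stage $T$ by a filler of stage $i\leq T-1$.} This lowers the final rank by $A_i$. A row may also switch back to its original slot, and this lowers the final rank by $2A_i$.

\item[(c)] \emph{Replace a filler of stage $T-1$ by a filler of stage $i\leq T-2$.} This lowers $A_T$ by $A_i$, and the final rank by $qA_i$.
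\end{itemize}

These effects are read off from~\eqref{eq:stage-entry} and~\eqref{eq:stage-row}. For (c), note that the terms $x$, $x_j$, $c_j$ contributed at stage $T$ by the main entries or rows depend only on $A_1,\ldots,A_{T-1}$, so they do not change. For rows, the substitute has $c_j=A_{T-1}$ at stage $T$, like the filler it replaces, and its former term $c_j=A_i$ disappears. The total loss is therefore $(r-1)A_i+A_i=qA_i$. By the same formulas, the effects of substitutions that involve distinct fillers add up.

Now perform successive Euclidean divisions of $Y<A_T$ by
$$
qA_{T-2},\ A_{T-1},\ qA_{T-3},\ A_{T-2},\ \ldots,\ qA_1,\ A_2,\ A_1,\ 1 .
$$
We obtain
$$
Y=u_0+\sum_{i=1}^{T-1}u_iA_i+q\sum_{i=1}^{T-2}v_iA_i
$$
with non-negative integers such that $u_0<A_1$, $u_1<A_2/A_1=3\ell+O(1)$, and
$$
u_i<\frac{qA_{i-1}}{A_i}=O(T^3)\quad(i\geq2),\qquad v_i<\frac{A_{i+2}}{qA_i}=O(\ell/T^3).
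$$
We remove these terms by substitutions (a), (b), (c) respectively. Removing $u_iA_i$ requires at most $\lceil u_i/2\rceil$ fillers of stage $i$ (in each row, for entries). Altogether, we use or replace at most $(3/2+o(1))\ell$ fillers of the first stage, $o(\ell)$ fillers of each intermediate stage, and $O(\ell)=o(r)$ fillers of the last stage. There are enough of them, so we get an element of $\cS$ of rank exactly $n$. For entries, it has three rows.

\medskip
\noindent{\bf Step 4. Conclusion.--}
Apart from the main entries, the final array has $O(T)$ distinct values. In the other construction, apart from the main rows, it has $O(T)$ distinct rows, each with at most three non-zero entries. Record this auxiliary part, the final values of $A_1,\ldots,A_T$, the multiplicities of the histories with empty support and, for entries, the order of the three rows. There are $n^{O(T)}=e^{o(F)}$ possible records. By the remark after~\eqref{eq:growth}, the type and the record determine the multiset. So~\eqref{eq:balanced} provides at least $e^{(1-3\eta-o(1))F}$ distinct types. As $\eta$ is arbitrary, \eqref{eq:lower} is proved. \qed

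\section{Excursions, slow runs, and isolated steps}

\summary{We cut a lineage into $O(\ln n)$ pieces of three kinds, and we describe what each piece does to the entries.}

\subsection{Thin arrays}
An array $\bfm\in\cS$ of rank $n$ is {\bf thin} if
$$
n\geq C(\kappa(\bfm)+1).
$$

\begin{lem}\label{lem:thin}
Let $\bfm$ be thin, of rank $n$ and level $A$. Let $\phi$ be a gauge with $\phi(\bfm)=A$, and let $\sigma\in\{1,2\}$ be its number of long rows. Then $A\geq1$, $\Delta\leq n/4$, and
\begin{enumerate}
\item each short row has an entry $\geq n-A$;
\item each paired row has two entries $\geq n/2-A$;
\item every other gauge is $\geq\sigma n/2-2A$ on $\bfm$.
\end{enumerate}
\end{lem}

We call the entries in (1) and (2) {\bf dominant}. All other entries of short and paired rows are $\leq A$.

\begin{proof}
Assertion (1) is clear. Number the rows as in the definition of a gauge. Since the parent has non-negative entries, $\Delta\leq m_{j,1}$ for all $j$.

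Assume $\sigma=2$. Then $\Delta=m_{1,1}+m_{2,1}-A$, so $m_{1,1}\leq A$ and $m_{2,1}\leq A$. Hence $1\leq\Delta\leq A$ and $b_1,b_2\geq n-2A$. Any other gauge is at least $b_1$ or $b_2$.

Assume $\sigma=1$. Let $x\geq x'$ and $y\geq y'$ be the two largest entries of rows $2$ and $3$. Put $z=m_{1,1}$, $a=\sum_{j\geq4}a_j$, and $u=n-x-y+a$. Then $u=z-\Delta\geq0$ and
$$
(x-x')+(y-y')=A-2u .
$$
Since $x+x'=n-b_2$ and $y+y'=n-b_3$, this proves (2). Next, we have $e_2\leq n(x-x'+b_2)$, $e_3\leq n(y-y'+b_3)$, and $e_j\leq na_j$ for $j\geq4$. So~\eqref{eq:defect} yields
$$
\sum_im_{1,i}^2=nz-e_1=nu+2-2g+\sum_{j\geq2}e_j\leq2nA+2 .
$$
The left side is at least $n$, so $A\geq1$. Also $z^2\leq2n(A+1)\leq n^2/50$, so $\Delta\leq z\leq n/7$ and $b_1\geq n/2$. Finally, a gauge for which row $1$ is not long is at least $b_1$. A gauge other than $\phi$ for which row $1$ is long is at least $a_2$ or $a_3$, hence at least $n/2-A$.
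\end{proof}

\begin{lem}\label{lem:exit}
With the same notation, let $\bfm'$ follow $\bfm$ in a lineage. If the step selects a dominant entry in every short or paired row, then $\bfm'$ is thin and $\kappa(\bfm')=\phi(\bfm')=A$. Otherwise, $\kappa(\bfm')\geq\sigma n/2-2A$.
\end{lem}

\begin{proof}
In the first case, the terms of $\phi$ do not change, and we apply Lemma~\ref{lem:monotone}. In the second case, a non-dominant entry of some short or paired row $j$ becomes a largest one, while the dominant entries of that row are unchanged. Then $a_j(\bfm')\geq n-A$ if the row is short, and $b_j(\bfm')\geq n/2-A$ if it is paired. So $\phi(\bfm')\geq\sigma n/2-2A$. The other gauges satisfy the same bound, by Lemmas~\ref{lem:thin} and~\ref{lem:monotone}.
\end{proof}

\subsection{Excursions}
An {\bf excursion} is a maximal string of consecutive thin arrays of the same level $A$ in a lineage. By Lemma~\ref{lem:exit}, one gauge is equal to $A$ along the whole excursion, and in its short and paired rows only the slots of the dominant entries are selected. The same lemma shows that the next excursion has level at least $48A$. So a lineage that ends in rank $n$ has $O(\lambda)$ excursions.

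\begin{lem}\label{lem:flip}
Consider an excursion of level $A$. With at most two exceptions, the slots of the long rows of its last array can be matched injectively with slots of the long rows of its first array, in such a way that each matched entry
\begin{itemize}
\item either keeps its value and its row,
\item or is {\bf flipped}: its value $x$ becomes $A-x$ and, if there are two long rows, it passes to the other one.
\end{itemize}
If $\ell$ entries are flipped, then the last rank of the excursion, and the level of every later array, are at least $(\ell/2-4C)A$.
\end{lem}

\begin{proof}
If $\sigma=2$, then by~\eqref{eq:move} each step replaces the selected entries $(x,y)$ of the long rows by $(A-y,A-x)$. Two successive flips of an entry cancel, so we get a matching without exceptions.

If $\sigma=1$, let $x_1,x_2$ and $y_1,y_2$ be the dominant entries of the paired rows, labelled by their slots. In rank $n_t$, put $u_{pq}=n_t-x_p-y_q+a$, where $a=\sum_{j\geq4}a_j$. Then
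$$
u_{11}+u_{22}=u_{12}+u_{21}=A .
$$
Consider integers up to the involution $x\mapsto A-x$, and add to the long row two virtual slots carrying the classes of $u_{11}$ and $u_{12}$. A step that selects $x_p$, $y_q$ and an entry $z$ of the long row raises the rank by $u_{pq}-z$. So it exchanges the values of $z$ and $u_{pq}$, and it fixes $u_{p,3-q}$. In other words, it exchanges the classes in one real slot and one virtual slot. Compose these transpositions and discard the real slots that come from virtual ones. This gives the matching; we declare an entry flipped when its value has changed.

Let $n'$ and $n''$ be the first and last ranks of the excursion. The array $\bfm^0$ is not thin, so some array precedes the excursion. Its rank $n^-$ is at least $3n'/4$, by Lemma~\ref{lem:thin}. If this array is not thin, then $n^-<C(A+1)\leq2CA$, by Lemma~\ref{lem:monotone}. If it is thin, then $A\geq n^-/3$, by Lemma~\ref{lem:exit}. In both cases $n'\leq3CA$. The first and last values of a flipped entry add up to $A$, so $\ell A\leq\sigma(n'+n'')$. Therefore
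$$
n''\geq\sigma n''/2-2A\geq(\ell/2-4C)A ,
$$
and Lemmas~\ref{lem:exit} and~\ref{lem:monotone} give the bound on later levels.
\end{proof}

\subsection{Slow runs}
Step $t$ is {\bf slow} if $\bfm^t$ is not thin and $n_t-n_{t-1}\leq n_t/(41C)$. A {\bf slow run} is a maximal string of consecutive slow steps.

\begin{lem}\label{lem:slow}
If a slow run starts from an array of rank $n'$, then every slot selected during the run carries an entry $\geq n'/31$ in that array.
\end{lem}

\begin{proof}
Let $t$ be a slow step. Every row of $\bfm^t$ has an entry $>n_t/30$, for otherwise Lemma~\ref{lem:small} would show that $\bfm^t$ is thin. So, just before the step, the selected entries exceed $n_t/30-n_t/4100\geq n'/31$. Apply this to the first step of the run that selects the given slot.
\end{proof}

\subsection{Cutting a lineage}
A step is {\bf isolated} if it is not slow and does not join two arrays of the same excursion. An isolated step either ends at the first array of an excursion, or satisfies $n_{t-1}<(1-\frac1{41C})n_t$. So there are $O(\lambda)$ isolated steps. Consequently, the lineage is cut into $O(\lambda)$ {\bf pieces}: excursions, slow runs, and isolated steps.

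Call a row {\bf special} if it is non-trivial in $\bfm^0$, or is long or paired in some excursion, or has two entries $\geq n'/31$ at the start of some slow run, $n'$ being the rank at that time. The other rows are {\bf ordinary}.

\begin{pro}\label{pro:rows}
There are $O(\lambda)$ special rows. An ordinary row switches only at isolated steps. In particular, it has $O(\lambda)$ non-zero entries, and there are $\exp(O(\lambda^2))$ possibilities for its final partition.
\end{pro}

\begin{proof}
By~\eqref{eq:suma}, the array $\bfm^0$ and each slow run account for $O(1)$ special rows, and each excursion accounts for at most three. At the start of an excursion or of a slow run, an ordinary row has only one slot that may be selected during this piece, by Lemmas~\ref{lem:exit} and~\ref{lem:slow}. This slot carries the unique largest entry of the row, so it is already the current slot.
\end{proof}

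\section{Upper bounds}

\summary{We count multisets of histories under a multiplicative constraint. Applying this count to entries and then to rows completes the proof of Theorem~\ref{thm:main}.}

\subsection{Counting multisets}
For either kind of histories, put $\theta=F/\lambda^4$. A multiset of elements of $\Omega_T$ is {\bf admissible} if its multiplicities are at most $n^3$ and there are numbers $\ell_1,\ldots,\ell_T\geq\theta$ such that
\begin{itemize}
\item for each $s$, at most $\ell_s$ members have $s$ in their support;
\item $\prod_{s=1}^T(\rho\ell_s-4C)\leq n$.
\end{itemize}
We also allow $T=0$, with the empty multiset.

\begin{pro}\label{pro:count}
The number of admissible multisets, for all $T$ together, is at most $\exp((1+o(1))F)$.
\end{pro}

\begin{proof}
Let $T\geq1$. For large $n$, each factor $\rho\ell_s-4C$ is at least $F/\lambda^5$. So $n^{1/T}\geq F/\lambda^5$ and $T\leq\lambda$, and it suffices to treat one value of $T$. If $W_T<F/\lambda^5$, there are at most $(n^3+1)^{W_T}=e^{o(F)}$ multisets. We may therefore assume that $T$ is critical.

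Let $h=\lfloor\sqrt T\rfloor$, so that $h\geq\lambda^{1/7}$. Let $I$ be a set of $h$ indices $s$ with the smallest $\ell_s$. There are at most $2^T=e^{o(F)}$ choices for $I$, and we fix one. If $y$ is the largest of the factors $\rho\ell_s-4C$ with $s\in I$, then $(F/\lambda^5)^hy^{T-h}\leq n$. By~\eqref{eq:critical},
$$
\ln y\leq\frac\lambda T+\frac h{T-h}\Bigl(\frac\lambda T-\ln\frac F{\lambda^5}\Bigr)=\frac\lambda T+o(1).
$$
Thus $\ell_s\leq(1+o(1))\rho^{-1}n^{1/T}$ for all $s\in I$.

Fix $0<\eta<1/2$, and call a history sparse if its support meets $I$ in fewer than $(\rho-\eta)h$ elements. By Lemma~\ref{lem:sparse} and~\eqref{eq:critical}, the number of sparse histories is $o(F/\lambda)$. So their multiplicities can be chosen in $e^{o(F)}$ ways. The number of the other members of the multiset is at most
$$
\frac{\sum_{s\in I}\ell_s}{(\rho-\eta)h}\leq(1+o(1))\,\frac\rho{\rho-\eta}\,\rho^{-2}n^{1/T}.
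$$
There are $\binom{W_T+K}K$ multisets with at most $K$ members. By~\eqref{eq:binom} and the homogeneity of $H$, the non-sparse members can thus be chosen in at most $\exp\bigl((1+o(1))\frac\rho{\rho-\eta}F\bigr)$ ways. Since $\eta$ is arbitrary, we are done.
\end{proof}

\subsection{Upper estimate on $N_k(n)$}
For each type of rank $n$, choose an array without trivial rows that represents it, a lineage of this array, and a numbering of its special rows.

\begin{pro}\label{pro:special}
The family of partitions given by the special rows takes at most $\exp((1+o(1))\Fent)$ values.
\end{pro}

\begin{proof}
Here $F=\Fent$. For each piece of the lineage, we match the slots of the special rows at its end with slots of the special rows at its start. In the long rows of an excursion, we use Lemma~\ref{lem:flip}. Everywhere else, a slot that is never selected during the piece is matched with itself, and the other slots are left unmatched. By Lemmas~\ref{lem:exit} and~\ref{lem:slow}, each piece leaves at most $31$ slots unmatched in each row.

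Call an excursion {\bf heavy} if it flips at least $\theta$ entries. Let $A_1,\ldots,A_T$ be the levels of the heavy excursions, in order, and let $\ell_1,\ldots,\ell_T$ be their numbers of flipped entries. Lemma~\ref{lem:flip} gives $A_{s+1}\geq(\ell_s/2-4C)A_s$ for all $s$, with $A_{T+1}=n$. Since $A_1\geq1$,
\begin{equation}\label{eq:product}
\prod_{s=1}^T(\ell_s/2-4C)\leq n .
\end{equation}

Trace each non-zero entry of the special rows of the final array backwards through the matchings. Call it {\bf exceptional} if the trace reaches an unmatched slot, or ends at a non-zero entry of $\bfm^0$, or is flipped in an excursion that is not heavy. The matchings are injective, so there are $O(\lambda^2+\theta\lambda)$ exceptional entries. Record their values and rows, the number of special rows, and the levels and long rows of the heavy excursions. The number of possible records is $\exp(O(\lambda^3+\theta\lambda^2))=e^{o(F)}$.

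Any other non-zero entry starts as a zero and changes only by flips in heavy excursions. Let $E\subset\{1,\ldots,T\}$ be the non-empty set of these excursions. Just before its first flip, the entry lies in one of the long rows of the excursion $\min E$; let $j\in\{1,2\}$ indicate which one. The record and the history $(j,E)$ determine the final value and row of the entry. By~\eqref{eq:product}, the multiset of these histories is admissible, and Proposition~\ref{pro:count} concludes the proof.
\end{proof}

If there are at most $k$ rows, the ordinary ones can be chosen in $\exp(O(k\lambda^2))$ ways, by Proposition~\ref{pro:rows}. This proves the second inequality of~\eqref{eq:upper}.

\subsection{Upper estimate on $N(n)$}
Now $F=\Frow$ and $\theta=\Frow/\lambda^4$. By Proposition~\ref{pro:special} and Lemma~\ref{lem:F}, there are $e^{o(F)}$ possibilities for the special rows.

Let $t_1<\cdots<t_T$ be the steps at which at least $\theta$ ordinary rows switch, and let $\ell_s$ be the number of ordinary rows that switch at step $t_s$. Since $2g+3\leq4C$, Lemma~\ref{lem:switch} gives
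$$
\prod_{s=1}^T(\ell_s-4C)\leq n .
$$
By Proposition~\ref{pro:rows}, only $O(\theta\lambda)$ ordinary rows switch at some other step. Record their final partitions, together with the ranks $A_s=n_{t_s-1}$. There are $\exp(O(\theta\lambda^3+\lambda^2))=e^{o(F)}$ possible records.

Each remaining row is trivial in $\bfm^0$ and can switch only at $t_1,\ldots,t_T$. Put $t_0=0$, and define the history of the row by placing $s$ and $s'$ in the same block when its current slots in $\bfm^{t_s}$ and $\bfm^{t_{s'}}$ coincide. Its final non-zero entries are the sums $\sum_{s\in\beta}(A_{s+1}-A_s)$ over the blocks $\beta$, where $A_0=0$ and $A_{T+1}=n$. So the type is determined by the special rows, the record, and the multiset of these histories. This multiset is admissible, and Proposition~\ref{pro:count} gives
$$
\ln N(n)\leq(1+o(1))\Frow .
$$
This completes the proof of Theorem~\ref{thm:main}, hence of Theorems~\ref{ThA} and~\ref{ThB} and Corollary~\ref{CorC}. \qed

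\section{Questions}

\subsection{Lower order terms}
The formula of Theorem~\ref{ThB} depends neither on $k$ nor on $g$. Our error terms are too large to compare $N_{k+1}(n)$ with $N_k(n)$. Does their ratio go to infinity?

\subsection{Monotonicity}
For $g=0$, the sequences $N(n)$ and $N_3(n)$ are non-decreasing throughout Oshima's table. Is this true for all $n$?

\begin{thebibliography}{10}

\bibitem{BLS}
K.~Baur, J.-R. Li, and A.~Smolensky.
\newblock Real roots in the root system $\mathsf{T}_{2,p,q}$.
\newblock arXiv:2101.03119, 2021.

\bibitem{CCMMM}
A.~Calabri, S.~Cantat, A.~Massarenti, F.~Maucourant, and M.~Mella.
\newblock Algebraic growth of the {C}remona group.
\newblock arXiv:2503.04678, 2025.

\bibitem{CB1}
W.~Crawley-Boevey.
\newblock On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero.
\newblock {\em Duke Math. J.}, 118:339--352, 2003.

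\bibitem{CB2}
W.~Crawley-Boevey.
\newblock Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 100:171--207, 2004.

\bibitem{Goursat}
\'E.~Goursat.
\newblock Sur les fonctions d'une variable analogues aux fonctions hyperg\'eom\'etriques.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 3:107--136, 1886.

\bibitem{Katz}
N.~M. Katz.
\newblock {\em Rigid local systems}, volume 139 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1996.

\bibitem{Kostov}
V.~P. Kostov.
\newblock The {D}eligne--{S}impson problem: a survey.
\newblock {\em J. Algebra}, 281:83--108, 2004.

\bibitem{Oshima1}
T.~Oshima.
\newblock Classification of {F}uchsian systems and their connection problem.
\newblock {\em RIMS K\^oky\^uroku Bessatsu}, B37:163--192, 2013. arXiv:0811.2916.

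\bibitem{RV}
D.~Radchenko and F.~Rodriguez Villegas.
\newblock Goursat rigid local systems of rank four.
\newblock arXiv:1803.08379, 2018.

\bibitem{Simpson}
C.~T. Simpson.
\newblock Products of matrices.
\newblock In {\em Differential geometry, global analysis, and topology}, volume~12 of {\em CMS Conf. Proc.}, pages 157--185. Amer. Math. Soc., 1991.

\end{thebibliography}

\end{document}
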